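\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Orthogonal coordinates and special geometries]{Orthogonal coordinates on K\"ahler, Sasakian and quaternion-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauduchon and Moroianu proved that the standard metrics of $\mathbb{CP}^m$ and $\mathbb{HP}^q$, $m,q\ge2$, cannot be diagonalized by local coordinates. We ask whether the special geometry of these spaces is responsible. In the quaternionic case it is: no metric with holonomy $\mathrm{Sp}(q)$ or $\mathrm{Sp}(q)\mathrm{Sp}(1)$, $q\ge2$, has orthogonal coordinates. In the complex case it is not: we give an explicit diagonal K\"ahler metric with holonomy $\mathrm U(m)$ for every $m$, as well as a frame-independent curvature obstruction for $m\ge3$. We also show that a Sasaki--Einstein manifold with orthogonal coordinates has constant curvature, and that the same holds for $\eta$-Einstein Sasakian manifolds of dimension at least $5$.
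\end{abstract}
\maketitle

\section{Introduction}

Local coordinates on a Riemannian manifold are called {\em orthogonal} when they put the metric in diagonal form. They exist around every point in dimension $2$ and, by a theorem of Dennis DeTurck and Deane Yang \cite{DY}, in dimension $3$. From dimension $4$ on they solve an overdetermined system, whose integrability conditions were studied by Paul Tod \cite{To}. A generic metric then has no such coordinates, but this says nothing about the very non-generic metrics of special holonomy.

Paul Gauduchon and Andrei Moroianu \cite{GM} ruled out orthogonal coordinates on $\mathbb{CP}^m$ and $\mathbb{HP}^q$ for $m,q\ge2$. Alexey Bolsinov, Holger Dullin, Vladimir Matveev and Yuri Nikolayevsky \cite{BDMN} extended this to all symmetric spaces of rank one and non-constant curvature. These results rely on knowing the curvature tensor explicitly. David Johnson \cite{Jo} studied K\"ahler manifolds of real dimension $4$, with non-existence statements for self-dual and for Ricci-flat metrics, and with examples which are not local products. In higher dimensions it has remained open, as far as we know, which special holonomy groups and which of the related Einstein geometries are compatible with orthogonal coordinates.

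We settle this question for K\"ahler, quaternion-K\"ahler and Sasaki--Einstein geometry, and for hyperk\"ahler geometry above dimension $4$. The group $\mathrm U(m)$ does occur: for every $m$, the metric
\begin{equation}\label{metric}
g=\sum_{j=1}^{2m}\ \prod_{l\ne j}|t_j-t_l|^{(-1)^{j+l}}\,dt_j^2,\qquad t_1<\dots<t_{2m},
\end{equation}
is K\"ahler with full holonomy (Theorem \ref{th-ex}). However, orthogonal coordinates force the curvature of a K\"ahler metric, viewed as a Hermitian form on symmetric tensors, to have rank at most $2m-1$ (Theorem \ref{th-rank}). An $\eta$-Einstein Sasakian manifold of dimension at least $5$ has orthogonal coordinates only if it has constant curvature (Theorem \ref{th-sas}). Finally, the groups $\mathrm{Sp}(q)$ and $\mathrm{Sp}(q)\mathrm{Sp}(1)$, $q\ge2$, never occur, even for a factor of a Riemannian product (Theorem \ref{th-quat}). All these statements are local.

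Our starting point is the idea of \cite{GM}: one confronts a special curvature tensor with the vanishing, observed in \cite{DY}, of all curvature components with four distinct indices, and one differentiates when the algebra leaves some frames alive. Here the curvature tensor is unknown, so we apply this idea to the holonomy algebra in which it takes its values.

We fall short of treating all of Berger's list. The groups $\mathrm{SU}(m)$, $\mathrm G_2$ and $\mathrm{Spin}(7)$ are not decided here, and they appear among the open questions of the last section.

\section{Curvature in orthogonal coordinates}

Let $g=\sum_ia_i^2\,dx_i^2$, with $a_i>0$, on an open set $\mathcal U$ of a Riemannian manifold. We put $\partial_i=\partial/\partial x_i$ and $e_i=a_i^{-1}\partial_i$. For a set $S$ of indices, $E_S$ denotes the span of the $e_i$, $i\in S$. Bivectors, $2$-forms and skew-symmetric endomorphisms are identified by
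$$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X,\qquad F(X,Y)=g(FX,Y).$$
As in \cite{GM}, the curvature is $R_{X,Y}=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$. We write $R_{ij}=R_{e_i,e_j}$ and $R_{ijkl}=R_{ij}(e_k,e_l)$, so that $R_{ijij}$ is a sectional curvature.

\begin{prop}[{\cite{DY}, \cite[Section 2]{GM}}]\label{prop-GM}
Set $b_i=\sum_{j\ne i}a_i^{-1}da_i(e_j)\,e_j$. For pairwise distinct indices $i,j,k,l$,
\begin{gather}
\nabla_{e_i}e_j=g(b_i,e_j)\,e_i,\qquad \nabla_{e_i}e_i=-b_i,\label{conn}\\
R_{ijik}=-a_i^{-1}(\nabla da_i)(e_j,e_k),\qquad R_{ijkl}=0.\label{curv}
\end{gather}
\end{prop}

In particular $[e_i,e_j]\in E_{\{i,j\}}$. The second identity in \eqref{curv} means that, for $i\neq j$,
\begin{equation}\label{shape}
R_{ij}=R_{ijij}\,e_i\wedge e_j+e_i\wedge u+e_j\wedge v,\qquad
u=\sum_{k\ne i,j}R_{ijik}e_k,\quad v=\sum_{k\ne i,j}R_{ijjk}e_k.
\end{equation}

\begin{lemma}\label{lem-rank}
The endomorphism $R_{ij}$ has rank at most $4$. If its rank is $4$, its image is $W=\mathrm{span}(e_i,e_j,u,v)$. If in addition $R_{ij}^2$ is a multiple of the identity on $W$, then $R_{ijij}=0$.
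\end{lemma}

\begin{proof}
By \eqref{shape} the image lies in $W$, which gives the first two claims. In rank $4$, $R_{ij}$ is invertible on $W$ and maps $\mathrm{span}(u,v)$ into $E_{\{i,j\}}$, hence onto it. If its square is scalar on $W$, it therefore maps $E_{\{i,j\}}$ onto $\mathrm{span}(u,v)$, and $g(R_{ij}e_i,e_j)=0$.
\end{proof}

\begin{lemma}\label{lem-par}
Let $A$ be a parallel skew-symmetric endomorphism on $\mathcal U$ such that $A(E_S)=E_S$. Then the distribution $E_S$ is parallel.
\end{lemma}

\begin{proof}
The orthogonal projection $\pi$ onto $E_S^\perp$ commutes with $A$. For a section $X$ of $E_S$, \eqref{conn} gives
$$\pi\nabla_{e_k}X=g(b_k,X)\,e_k\quad(k\notin S),\qquad \pi\nabla_{e_i}X=-g(X,e_i)\,\pi b_i\quad(i\in S).$$
We insert these in $\pi\nabla(AX)=A\pi\nabla X$ and take the inner product with $e_k$ and with $\pi b_i$ respectively. Since $A$ is skew-symmetric, we get $g(b_k,AX)=0$ and $g(AX,e_i)|\pi b_i|^2=0$. As $AX$ is an arbitrary section of $E_S$, it follows that $b_k\perp E_S$ and $\pi b_i=0$. Thus $\pi\nabla X=0$.
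\end{proof}

\section{K\"ahler manifolds}

Let $(M,g,J)$ be a K\"ahler manifold of complex dimension $m$, with K\"ahler form $\omega=g(J\cdot,\cdot)$. The $J$-invariant $2$-forms at a point make up the Lie algebra $\mathfrak u(m)$. Among them are
$$\varphi(X)=X\wedge JX,\qquad \psi(X,Y)=X\wedge JY+Y\wedge JX.$$
We have $\varphi(X+Y)=\varphi(X)+\varphi(Y)+\psi(X,Y)$ and $\langle\varphi(X),\omega\rangle=|X|^2$. If $|X|=1$, the endomorphism $\varphi(X)$ equals $J$ on the complex line of $X$ and vanishes on its orthogonal complement. In the presence of orthogonal coordinates we abbreviate $\omega_{ij}=\omega(e_i,e_j)$, $\varphi_i=\varphi(e_i)$ and $\psi_{ij}=\psi(e_i,e_j)$.

\begin{lemma}\label{lem-K}
Suppose that $\mathcal U\subset M$ carries orthogonal coordinates. At each point of a dense open subset of $\mathcal U$, there are real numbers $\alpha_{ij}$ and $\gamma_{ij}=-\gamma_{ji}$, $i\ne j$, such that
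\begin{equation}\label{Rij}
R_{ij}=\alpha_{ij}\varphi_i-\alpha_{ji}\varphi_j+\gamma_{ij}\psi_{ij}.
\end{equation}
For pairwise distinct $i,j,k$, they satisfy
\begin{equation}\label{star}
\alpha_{ij}\omega_{ik}-\alpha_{ik}\omega_{ij}+(\gamma_{ij}+\gamma_{ik})\,\omega_{jk}=0.
\end{equation}
\end{lemma}

\begin{proof}
Near each point of a dense open set, every plane $\Pi=E_{\{i,j\}}$ is either everywhere or nowhere $J$-invariant. In the first case $\Pi$ is parallel by Lemma \ref{lem-par}, so $R_{ij}$ is a multiple of $e_i\wedge e_j=\pm\varphi_i$.

In the second case $\Pi\cap J\Pi=0$, and $V=\Pi+J\Pi$ has complex dimension $2$. The $2$-form $R_{ij}$ restricts to zero on $\Pi^\perp$ by \eqref{curv}, hence also on $J\Pi^\perp$. These two subspaces span the tangent space and intersect in $V^\perp$. So $V^\perp$ lies in the kernel of $R_{ij}$, that is, $R_{ij}\in\mathfrak u(V)$. A basis of $\mathfrak u(V)$ is formed by $\varphi_i$, $\varphi_j$, $\psi_{ij}$ and $e_i\wedge e_j+Je_i\wedge Je_j$. The first three forms restrict to zero on $\Pi^\perp$. The fourth does not, because $Je_i$ and $Je_j$ are independent modulo $\Pi$. This proves \eqref{Rij}.

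Evaluating \eqref{Rij} on $(e_i,e_k)$ gives $R_{ijik}=\alpha_{ij}\omega_{ik}+\gamma_{ij}\omega_{jk}$. Then \eqref{star} is the symmetry $R_{ijik}=R_{ikij}$.
\end{proof}

Regard $T_xM$ as a complex vector space. There is a unique Hermitian form $\mathcal C$ on its symmetric square, a space of dimension $m(m+1)/2$, such that
$$\mathcal C(X^2,X^2)=H(X):=R_{X,JX}(X,JX).$$
Up to a constant factor, this is the curvature operator of Calabi and Vesentini \cite{CV}.

\begin{theorem}\label{th-rank}
If a K\"ahler manifold of complex dimension $m$ has orthogonal coordinates on $\mathcal U$, then $\mathrm{rank}\,\mathcal C\le 2m-1$ on $\mathcal U$. In particular, $\mathcal C$ is degenerate there when $m\ge3$.
\end{theorem}

\begin{proof}
The conclusion is a closed condition, so we may work at a point where Lemma \ref{lem-K} applies. Fix $i$ and set $G_i=\sum_{j\ne i}(\gamma_{ij}\varphi_j+\alpha_{ij}\psi_{ij})$. For distinct $j,k\ne i$, the number $G_i(e_j,e_k)$ is the left-hand side of \eqref{star}. Hence $G_i=e_i\wedge w$ for some vector $w$. As $G_i$ is $J$-invariant, there is a real number $s_i$ with $G_i+s_i\varphi_i=0$.

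Consider the complex linear forms $z_i(X)=g(X,e_i)+\sqrt{-1}\,g(X,Je_i)$. They satisfy $\sum_iz_i^2=0$. On the pair $(X,JX)$, the $2$-forms $\varphi_i$, $\psi_{ij}$ and $e_i\wedge e_j$ take the values $|z_i|^2$, $2\,\mathrm{Re}(z_i\bar z_j)$ and $\mathrm{Im}(z_i\bar z_j)$. The relation $G_i+s_i\varphi_i=0$ thus gives, for each $i$,
\begin{equation}\label{dep}
\sum_{j\ne i}\big(\gamma_{ij}|z_j|^2+2\alpha_{ij}\mathrm{Re}(z_i\bar z_j)\big)+s_i|z_i|^2=0.
\end{equation}
From $H(X)=\sum_{i<j}\mathrm{Im}(z_i\bar z_j)\,R_{ij}(X,JX)$ and \eqref{Rij}, we obtain
\begin{equation}\label{hol}
2H=\sum_{i,j:\,i\ne j}\big(2\alpha_{ij}|z_i|^2\,\mathrm{Im}(z_i\bar z_j)+\gamma_{ij}\,\mathrm{Im}(z_i^2\bar z_j^2)\big).
\end{equation}
Now introduce the complex quadratic forms
$$P_i=\sum_{j\ne i}(\gamma_{ij}z_j^2+2\alpha_{ij}z_iz_j)+s_iz_i^2.$$
By \eqref{hol}, the imaginary part of $\sum_iz_i^2\bar P_i$ is $2H$. By \eqref{dep}, its real part is
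$$\sum_{i,j:\,i\ne j}\gamma_{ij}\big(\mathrm{Re}(z_i^2\bar z_j^2)-|z_i|^2|z_j|^2\big),$$
which vanishes since $\gamma$ is skew-symmetric. Using $\sum_iz_i^2=0$, we conclude that
$$2\sqrt{-1}\,H=\sum_{i=1}^{2m-1}z_i^2\,(\bar P_i-\bar P_{2m}).$$
So $\mathcal C$ is a sum of $2m-1$ sesquilinear forms of rank at most one. The last assertion follows from $m(m+1)/2>2m-1$ for $m\ge3$.
\end{proof}

\begin{ex}\label{ex-rank}
Let $m\ge3$. If a connected real-analytic K\"ahler manifold has $\mathcal C$ non-degenerate at one point, then this holds on a dense open set, and no open subset carries orthogonal coordinates. For $\mathbb{CP}^m$ we recover the result of \cite{GM} in these dimensions.

The remark also applies to the Bergman metric and to the complete K\"ahler--Einstein metric of a smoothly bounded strictly pseudoconvex domain in $\mathbb C^m$. Indeed, their holomorphic sectional curvature tends to a negative constant at the boundary \cite{Kl,CY}.

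It applies as well to Calabi's $\mathrm U(m)$-invariant Ricci-flat metric \cite{Ca}. There, invariance under the isotropy group $\mathrm U(m-1)$ leaves three curvature components in an adapted unitary frame: $R_{1\bar11\bar1}=a$, $R_{1\bar1p\bar p}=b$ and $R_{p\bar pq\bar q}=c(1+\delta_{pq})$, where $p,q\ge2$. The eigenvalues of $\mathcal C$ are non-zero multiples of $a,b,c$. Ricci-flatness reads $a+(m-1)b=b+mc=0$, so $\mathcal C$ is non-degenerate wherever the curvature is non-zero.
\end{ex}

These obstructions might suggest that, for $m\ge3$, orthogonal coordinates force a K\"ahler metric to split. This is not so.

\begin{theorem}\label{th-ex}
For every $m\ge2$, the metric \eqref{metric} is K\"ahler, with K\"ahler form
\begin{equation}\label{omega}
\omega=\sum_{i\ \mathrm{odd},\ k\ \mathrm{even}}\frac{dt_i\wedge dt_k}{t_i-t_k}.
\end{equation}
Its curvature is given by
\begin{equation}\label{Rex}
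R_{\partial_i,\partial_j}=\frac{(-1)^{i+j}}{2(t_i-t_j)}\,\varphi(\partial_i-\partial_j),\qquad i\ne j,
\end{equation}
and its holonomy group on every non-empty connected open set is $\mathrm U(m)$.
\end{theorem}

\begin{proof}
Write $g=\sum_ja_j^2dt_j^2$ and define $J$ by $\omega=g(J\cdot,\cdot)$. We first show that $J^2=-\mathrm{Id}$. This amounts to the orthogonality of the $m\times m$ matrix $\big(a_i^{-1}a_k^{-1}(t_i-t_k)^{-1}\big)$, with $i$ odd and $k$ even. Consider the rational function
$$f(z)=\prod_{i\ \mathrm{odd}}(z-t_i)\Big/\prod_{k\ \mathrm{even}}(z-t_k).$$
Its zeros and poles interlace, so its residues are positive, and $f(z)=1+\sum_{k\ \mathrm{even}}a_k^{-2}(z-t_k)^{-1}$. For distinct odd $i,j$, the identities $f(t_i)=f(t_j)$ and $|f'(t_i)|=a_i^2$ give
$$\sum_{k\ \mathrm{even}}\frac{a_k^{-2}}{(t_i-t_k)(t_j-t_k)}=0,\qquad \sum_{k\ \mathrm{even}}\frac{a_k^{-2}}{(t_i-t_k)^2}=a_i^2,$$
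as required.

For $i\ne j$, put $\epsilon_{ij}=(-1)^{i+j}$ and $D_{ij}=\frac1{2(t_i-t_j)}$. Then
$$L_{ij}:=\partial_j\log a_i=-\epsilon_{ij}D_{ij},\qquad w_{ij}:=\omega(\partial_i,\partial_j)=L_{ij}+D_{ij},$$
and $\nabla_{\partial_i}\partial_j=L_{ij}\partial_i+L_{ji}\partial_j$. For pairwise distinct $i,j,k$ we have
\begin{equation}\label{DD}
D_{ij}D_{jk}+D_{jk}D_{ki}+D_{ki}D_{ij}=0.
\end{equation}
Since $w_{ij}$ does not depend on $t_k$, it follows that
\begin{align*}
-(\nabla_{\partial_k}\omega)(\partial_i,\partial_j)&=(L_{ik}+L_{jk})w_{ij}+L_{ki}w_{kj}+L_{kj}w_{ik}\\
&=(\epsilon_{ki}-\epsilon_{jk})(D_{ij}D_{jk}+D_{jk}D_{ki}+D_{ki}D_{ij})=0.
\end{align*}
Therefore $\nabla_{e_k}J=e_k\wedge Y$ for some vector $Y$. This endomorphism anticommutes with $J$, so its image is $J$-invariant. It is then a multiple of $\varphi(e_k)$, which commutes with $J$. Hence $\nabla_{e_k}J=0$, and $g$ is K\"ahler.

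We turn to \eqref{Rex}. For pairwise distinct $i,j,k$, \eqref{curv} gives
$$R_{\partial_i,\partial_j}(\partial_i,\partial_k)=-a_i^2\,(L_{ij}L_{ik}-L_{jk}L_{ij}-L_{kj}L_{ik})=-a_i^2L_{ij}(w_{ik}-w_{jk}),$$
where the second equality uses \eqref{DD} in the form $-L_{kj}L_{ik}=L_{ij}(D_{ik}-D_{jk})$. On the other hand, $\varphi(\partial_i-\partial_j)$ takes the value $a_i^2(w_{ik}-w_{jk})$ on $(\partial_i,\partial_k)$. So the two sides of \eqref{Rex} agree on $(\partial_i,\partial_k)$ and, exchanging $i$ and $j$, on $(\partial_j,\partial_k)$. Both restrict to zero on $E_{\{i,j\}}^\perp$. Their difference is thus a $J$-invariant multiple of $e_i\wedge e_j$. It must vanish, because $Je_i$ has $m\ge2$ non-zero components, so that $E_{\{i,j\}}$ is not $J$-invariant.

Finally, let $\mathfrak h\subset\mathfrak u(m)$ be the holonomy algebra of a connected open set at one of its points. By \eqref{Rex}, it contains $\varphi(Y_j)$ for $Y_j=\partial_1-\partial_j$, $j\ge2$. No two of these vectors are orthogonal, and they span the tangent space over $\mathbb C$. By induction, it suffices to prove the following: if $V$ is a complex subspace with $\mathfrak u(V)\subset\mathfrak h$, and if $\varphi(Y)\in\mathfrak h$ for some $Y\notin V\cup V^\perp$, then $\mathfrak u(V+\mathbb CY)\subset\mathfrak h$.

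To see this, write $Y=Y'+Y''$ with $Y'\in V$ and $Y''\perp V$. Then $\psi(Y',Y'')+\varphi(Y'')\in\mathfrak h$, and its bracket with $A\in\mathfrak u(V)$ is $\pm\psi(AY',Y'')$. As $V$ is an irreducible real $\mathfrak u(V)$-module, further brackets show that $\psi(X,Y'')\in\mathfrak h$ for all $X\in V$. Hence $\varphi(Y'')\in\mathfrak h$ too. Together with $\mathfrak u(V)$, these elements span $\mathfrak u(V+\mathbb CY)$.
\end{proof}

\begin{rem}
The orthogonality of the Cauchy matrix attached to two interlacing sequences is classical. The form \eqref{omega} is a real version of the symplectic form on spaces of rational functions used by Atiyah and Hitchin \cite{AH}. We have not found the K\"ahler metric \eqref{metric} in the literature.
\end{rem}

\section{Sasakian manifolds}

A Riemannian manifold $(N,g_N)$ of dimension $2m-1$ is {\em Sasakian} if its cone $(0,\infty)\times N$, with the metric $g=dr^2+r^2g_N$, is K\"ahler; see \cite{BG}. It is {\em $\eta$-Einstein} if
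$$\mathrm{Ric}_N=(2m-2)g_N+\lambda(g_N-\eta\otimes\eta)$$
for some constant $\lambda$, where $\eta$ is the contact form. The case $\lambda=0$ is that of Sasaki--Einstein manifolds, which include the $3$-Sasakian ones.

On the cone, we put $e_0=\partial/\partial r$ and $\xi=Je_0$, and we denote by $\mathcal H$ the orthogonal complement of $e_0$ and $\xi$. We have
\begin{equation}\label{cone}
\nabla_Xe_0=r^{-1}\big(X-g(X,e_0)e_0\big),\qquad R_{X,Y}e_0=0.
\end{equation}
The $\eta$-Einstein condition says that the Ricci form $\rho(X,Y)=\langle R_{X,Y},\omega\rangle$ of the cone equals $\kappa\,\omega_{\mathcal H}$, where $\kappa=\lambda r^{-2}$ and $\omega_{\mathcal H}$ is the component of $\omega$ in $\Lambda^2\mathcal H$.

In dimension $3$ orthogonal coordinates always exist \cite{DY}. In higher dimensions we have:

\begin{theorem}\label{th-sas}
Let $N$ be a connected $\eta$-Einstein Sasakian manifold of dimension at least $5$. If some non-empty open subset of $N$ carries orthogonal coordinates, then $N$ has constant sectional curvature $1$.
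\end{theorem}

\begin{proof}
Together with $r$, the coordinates give orthogonal coordinates on an open subset of the cone, with frame $e_0,e_1,\dots,e_{2m-1}$. From now on, indices denoted by $i,j,k,l,p$ are non-zero. Put $\xi_i=g(\xi,e_i)$. After shrinking the open set, we may assume that Lemma \ref{lem-K} applies at each point, and that each of the functions $\xi_i$, $\omega_{ij}$ vanishes either everywhere or nowhere. Applying \eqref{Rij} to $e_0$, and then pairing it with $\omega$, we get
\begin{equation}\label{two}
\alpha_{ij}\xi_i+\gamma_{ij}\xi_j=0,\qquad \alpha_{ij}-\alpha_{ji}=\kappa\,\omega_{ij}.
\end{equation}

Let $I$ be the set of indices with $\xi_i=0$, and $K$ the set of those with $\xi_k\ne0$. For $i,j\in I$ the bracket $[e_i,e_j]$ is orthogonal to $\xi$, while \eqref{cone} gives $g([e_i,e_j],\xi)=-2r^{-1}\omega_{ij}$. Hence $\omega_{ij}=0$, and $JE_I\subset E_K$.

We can now compute the whole curvature. For $i\in I$ and $k\in K$, \eqref{two} gives $\gamma_{ik}=\alpha_{ki}=0$ and $\alpha_{ik}=\kappa\omega_{ik}$. For $i,j\in I$, \eqref{star} then reduces to $\alpha_{ij}\omega_{ik}+\gamma_{ij}\omega_{jk}=0$ for all $k\in K$. This means $\alpha_{ij}Je_i+\gamma_{ij}Je_j=0$, so $\alpha_{ij}=\gamma_{ij}=0$. For $k,l\in K$, the first relation in \eqref{two} shows that $R_{kl}$ is a multiple of $\varphi(v_{kl})$, where
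$$v_{kl}=\xi_le_k-\xi_ke_l,$$
and the second relation determines the factor. Altogether, for $i,j\in I$ and $k,l\in K$,
\begin{equation}\label{Rsas}
R_{ij}=0,\qquad R_{ik}=\kappa\,\omega_{ik}\,\varphi_i,\qquad R_{kl}=\kappa\,\omega_{kl}\,\frac{\varphi(v_{kl})}{|v_{kl}|^2}.
\end{equation}
If $\lambda=0$, the cone is flat on our open set. As $N$ is then Einstein, hence real-analytic \cite[Theorem 5.26]{Be}, it has constant curvature $1$ everywhere. It remains to exclude $\lambda\ne0$, which we assume from now on.

Let $k,l,p\in K$ be pairwise distinct, and set $y_k=\omega_{lp}/\xi_k$, $y_l=\omega_{pk}/\xi_l$ and $y_p=\omega_{kl}/\xi_p$. By \eqref{Rsas},
$$R_{kl}e_p=\kappa\,\frac{y_p(\xi_k^2y_k+\xi_l^2y_l)}{\xi_k^2+\xi_l^2}\ \xi_pv_{kl}.$$
The only linear relation between $\xi_pv_{kl}$, $\xi_kv_{lp}$ and $\xi_lv_{pk}$ is that their sum vanishes. By the first Bianchi identity, the fraction above therefore has a value $\theta$ which is invariant under cyclic permutations of $k,l,p$. This says that any two of the three numbers
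$$\xi_k^2\xi_l^2(y_ky_l-\theta),\qquad \xi_l^2\xi_p^2(y_ly_p-\theta),\qquad \xi_p^2\xi_k^2(y_py_k-\theta)$$
add up to zero. So all three vanish, and $y_ky_l=y_ly_p=y_py_k$.

Make $K$ into a graph by joining $k$ and $l$ when $\omega_{kl}\ne0$. If $l$ and $p$ are both joined to $k$, we infer that $y_k=y_l=y_p\ne0$. Thus $l$ is joined to $p$, and $\xi_l\omega_{kl}=-\xi_p\omega_{kp}$. Three non-zero numbers cannot be pairwise opposite, so $k$ has at most two neighbours. Each connected component of $K$ is therefore a vertex, an edge or a triangle.

Suppose that a component $T$ contains an edge $\{k,l\}$. For $i\in I$, \eqref{Rsas} gives $R_{li}e_k+R_{ik}e_l=0$. Hence $R_{kl}e_i=0$, that is, $Jv_{kl}\perp e_i$. The vector $Jv_{kl}$ is also orthogonal to $e_0$, to $\xi$, and to $e_p$ for $p\in K\setminus T$. So both $v_{kl}$ and $Jv_{kl}$ lie in $E_T\cap\xi^\perp$, which has dimension $|T|-1$. It follows that $T$ is a triangle and that $E_T\cap\xi^\perp$ is a complex line.

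Let $C_1,\dots,C_s$ be the complex line bundles so obtained from the triangles, together with the bundles $\mathbb Ce_i$, $i\in I$. They are mutually orthogonal and contained in $\mathcal H$. Let $\Phi_a=\varphi(X)$ for a unit vector $X\in C_a$. If $C_a$ comes from the triangle $T$, then $\Phi_a$ and $\omega$ have the same restriction to $E_T$. Consequently \eqref{Rsas} can be rewritten as
\begin{equation}\label{Rprod}
R_{X,Y}=\kappa\sum_{a=1}^s\Phi_a(X,Y)\,\Phi_a.
\end{equation}
In particular $\rho=\kappa\sum_a\Phi_a$. Thus the $C_a$ span $\mathcal H$, and $s=m-1\ge2$.

We now differentiate. The second Bianchi identity for \eqref{Rprod} reads
$$\sum_c\big(d(\kappa\Phi_c)\otimes\Phi_c+\kappa\,\Phi_c\wedge\nabla\Phi_c\big)=0.$$
Take $a\ne b$ and unit sections $X$ of $C_a$ and $Y$ of $C_b$. Applying this endomorphism-valued $3$-form to $X$ and pairing with $Y$, we get
$$(\Phi_a-\Phi_b)\wedge\vartheta=0,\qquad\text{where }\vartheta(U)=g(J\nabla_UX,Y).$$
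As $\Phi_a-\Phi_b$ has rank $4$, this forces $\vartheta=0$. Hence $\nabla_UX$ has no component along $C_b$ for any $b\ne a$. In view of \eqref{cone}, every section $X'$ of $C_a$ satisfies
$$\nabla_UX'+r^{-1}\big(g(U,X')e_0+g(JU,X')\xi\big)\in C_a\qquad\text{for all }U.$$
In particular, $\nabla_YX$ and $\nabla_XX+r^{-1}e_0$ are sections of $C_a$. It follows that $\nabla_{[X,Y]}X$ and $\nabla_X\nabla_YX$ are orthogonal to $Y$, whence
$$g(R_{X,Y}X,Y)=g(\nabla_Y\nabla_XX,Y)=-r^{-2}.$$
But $R_{X,Y}=0$ by \eqref{Rprod}. This contradiction finishes the proof.
\end{proof}

\begin{ex}
Let $B$ be any K\"ahler--Einstein manifold of complex dimension at least $2$. Consider a circle or line bundle over $B$, with a connection whose curvature is a non-zero multiple of the K\"ahler form. The corresponding connection metrics, with fibres of constant scale, are homothetic to $\eta$-Einstein Sasakian metrics. So they have no orthogonal coordinates unless their curvature is constant. This covers the non-round Berger spheres and the standard Heisenberg groups of dimension at least $5$.
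\end{ex}

\section{Quaternion-K\"ahler and hyperk\"ahler manifolds}

Let $M_1$ be a connected Riemannian manifold of dimension $4q\ge8$ whose restricted holonomy group is contained in $\mathrm{Sp}(q)\mathrm{Sp}(1)$. Let $J_1,J_2,J_3$ be a standard local basis of the quaternionic structure, with associated $2$-forms $\omega_1,\omega_2,\omega_3$. By \cite[Chapter 14]{Be}, $M_1$ is Einstein and its curvature has the form
\begin{equation}\label{Rq}
R^1_{X,Y}=B_{X,Y}+\nu\sum_{\alpha=1}^3\omega_\alpha(X,Y)J_\alpha,
\end{equation}
where $B_{X,Y}$ commutes with $J_1,J_2,J_3$, and the constant $\nu$ vanishes exactly when the scalar curvature does.

\begin{theorem}\label{th-quat}
Assume that $M_1$ has non-zero scalar curvature, or that its restricted holonomy group is $\mathrm{Sp}(q)$. Let $M_2$ be any Riemannian manifold, possibly a point. Then no non-empty open subset of $M_1\times M_2$ carries orthogonal coordinates.
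\end{theorem}

\begin{proof}
Suppose that such coordinates exist on $\mathcal U$, and let $e_i'$ be the component of $e_i$ tangent to $M_1$. Then $R_{ij}$ is the direct sum of $F_{ij}=R^1_{e_i',e_j'}$ and of an endomorphism of $TM_2$. By Lemma \ref{lem-rank}, $F_{ij}$ has rank at most $4$. If its rank is $4$, then $R_{ij}=F_{ij}$, and $e_i,e_j$ lie in its image.

Assume first that $\nu\ne0$, and fix a point. Since the $e_i'$ span $TM_1$, we can choose $i,j$ such that
$$\nu\sum_\alpha\omega_\alpha(e_i',e_j')J_\alpha=cJ,$$
with $c>0$ and $J$ a complex structure in the span of the $J_\alpha$. Then $F_{ij}=B+cJ$ as in \eqref{Rq}. Let $J'$ be a complex structure in this span which anticommutes with $J$. Diagonalizing $B$, we split $TM_1$ into $q$ orthogonal quaternionic lines, each generated by a vector $X$ with $BX=\mu JX$ for some real $\mu$. On such a line, $F_{ij}$ equals $(c+\mu)J$ on $\mathrm{span}(X,JX)$ and $(c-\mu)J$ on $\mathrm{span}(J'X,JJ'X)$. So each line contributes at least $2$ to the rank of $F_{ij}$.

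This forces $q=2$ and $\mu=\pm c$ on both lines. Hence $R_{ij}=F_{ij}$ has rank $4$ and equals $2cJ$ on its image, which contains $e_i$ and $e_j$. Lemma \ref{lem-rank} now yields
$$0=R_{ijij}=2c\,g(Je_i,e_j)=2\nu\sum_\alpha\omega_\alpha(e_i,e_j)^2,$$
contrary to the choice of $i$ and $j$.

Assume next that the restricted holonomy group is $\mathrm{Sp}(q)$. Then $\nu=0$, and the $J_\alpha$ can be chosen parallel. As $M_1$ is real-analytic, all its connected open subsets have the same restricted holonomy group \cite[Chapter II, Section 10]{KN}. In particular none of them is flat, so after shrinking $\mathcal U$ we may assume that some $F_{ij}$ vanishes nowhere.

The image of any $F_{kl}$ is a quaternionic subspace of real dimension at most $4$. Thus, whenever $F_{kl}\ne0$, this image is a quaternionic line containing $e_k$ and $e_l$. Let $W$ be the image of $F_{ij}$. By Lemma \ref{lem-rank}, it is spanned by $e_i$, $e_j$ and the vectors $u,v$ of \eqref{shape}. If $g(u,e_k)\ne0$, then $R_{ik}(e_i,e_j)=R_{ijik}\ne0$. As $e_i$ and $e_j$ are tangent to $M_1$, this implies $F_{ik}\ne0$. So $e_k$ lies in the quaternionic line of $e_i$, which is $W$. Likewise, $g(v,e_k)\ne0$ implies $F_{jk}\ne0$ and $e_k\in W$.

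We conclude that $W=E_S$ for a set $S$ of four indices, which is locally constant by continuity. Lemma \ref{lem-par}, applied to $J_1$ extended by zero on $TM_2$, shows that $W$ is parallel. An open subset of $M_1$ thus carries a parallel distribution of rank $4<4q$. This contradicts the irreducibility of $\mathrm{Sp}(q)$.
\end{proof}

\begin{rem}
By the de Rham decomposition theorem, a hyperk\"ahler manifold with orthogonal coordinates is therefore locally a product of a flat space and of hyperk\"ahler manifolds of dimension $4$. For $M_1=\mathbb{HP}^q$ and $M_2$ a point, Theorem \ref{th-quat} is the quaternionic result of \cite{GM}.
\end{rem}

\section{Open questions}

The methods above leave the following cases undecided.

-- Can a locally irreducible K\"ahler--Einstein metric of complex dimension $m\ge3$, in particular a metric with holonomy $\mathrm{SU}(m)$, have orthogonal coordinates? Theorem \ref{th-rank} excludes those for which $\mathcal C$ has rank at least $2m$ at some point. A pointwise argument cannot suffice in general, since the Einstein curvature tensor $\sum_i\varphi_i\otimes\varphi_i$ satisfies $R_{ijkl}=0$ for every position of $J$ relative to the frame.

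-- Can a metric with holonomy $\mathrm G_2$ or $\mathrm{Spin}(7)$ have orthogonal coordinates? Lemma \ref{lem-rank} shows that all the sectional curvatures $R_{ijij}$ would vanish, because the non-zero elements of rank at most $4$ in these holonomy algebras are multiples of complex structures on $4$-planes.

-- Is there a complete, locally irreducible K\"ahler manifold of complex dimension at least $3$ with orthogonal coordinates around every point? The metric \eqref{metric} is not complete.

\end{document}
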